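\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Conjugacy classes and atoms of involutions]{On conjugacy classes and atoms of involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be any Coxeter system of finite rank. We determine all conjugacy classes of twisted involutions in $W$ which are quasiparabolic in the sense of Rains and Vazirani. The answer is a local condition on the Coxeter graph. We then disprove the conjecture that the intrinsic Bruhat order of such a class is the restriction of the Bruhat order of $W$: the restriction need not even be graded. We also prove, for every $W$, the conjecture of Hamaker, Marberg and Pawlowski which describes the atoms of a pair of twisted involutions by one Bruhat inequality. Finally, we construct bar operators for all quasiparabolic twisted conjugacy classes.
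\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite. We write $\ell$ for its length function, $\leq$ for its Bruhat order and $T$ for its set of reflections. Fix an automorphism $w\mapsto w^\ast$ of $W$ which preserves $S$ and whose square is the identity.

\begin{dfn}
The set of \emph{twisted involutions} is $I_\ast:=\{x\in W\mid x^\ast=x^{-1}\}$. The group $W$ acts on it by $w\cdot x:=wx(w^\ast)^{-1}$. An orbit of this action is called a \emph{class}.
\end{dfn}

\begin{dfn}[\cite{RV}]\label{QP}
A class $\K$ is \emph{quasiparabolic} (for the height function $\ell/2$) if the following hold for all $x\in\K$, $t\in T$ and $s\in S$:
\begin{itemize}
\item[(QP1)] if $\ell(t\cdot x)=\ell(x)$, then $t\cdot x=x$;
\item[(QP2)] if $\ell(t\cdot x)>\ell(x)$ and $\ell(st\cdot x)<\ell(s\cdot x)$, then $t\cdot x=s\cdot x$.
\end{itemize}
In that case $\preceq$ denotes the partial order on $\K$ generated by the relations $x\prec t\cdot x$ with $t\in T$ and $\ell(x)<\ell(t\cdot x)$.
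\end{dfn}

Rains and Vazirani introduced these axioms, for general $W$-sets, in order to deform permutation representations to modules of the Hecke algebra. Their model example is the class of fixed-point-free involutions in a symmetric group. They proved that all classes of \emph{perfect} involutions are quasiparabolic \cite[Theorem 4.6]{RV}, and noted that this notion appears inadequate for infinite groups. Marberg \cite{Mar} obtained several necessary or sufficient conditions, and Y.~Zhang \cite{Zh} treated the fixed-point-free involutions of affine symmetric groups.

Our first result, Theorem \ref{main}, classifies the quasiparabolic classes for every $W$ and $\ast$. Each class contains the longest element $w_J$ of a suitable finite parabolic subgroup. The class is quasiparabolic exactly when each node outside $J$, together with its image under $\ast$, is attached to $J$ either in one of four explicit ways or so as to generate an infinite group. We also find that (QP1) alone implies (QP2), which answers a question from \cite[Section 5]{Mar}.

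The method comes from the work of Hu and J.~Zhang \cite{HZ} on Matsumoto's theorem for involutions, a theorem later extended to all Coxeter groups in \cite{HH}. They first locate all exceptional behaviour in a few kinds of double cosets of rank two parabolic subgroups. They then use descents to move an exceptional double coset downwards until it lies in a small finite parabolic subgroup. We take the same two steps. The only obstructions to (QP1) and (QP2) turn out to be their Cases 4 and 6, which go back to Lusztig \cite{Lu}. We carry out the descent in the Tits cone, so that it works uniformly in all types.

We next consider two conjectures about the Bruhat order. The first originates in the remarks after \cite[Proposition 5.17]{RV} and is stated in \cite{Mar}. It asserts that $\preceq$ and $\leq$ agree on every quasiparabolic class, as they did in all previously known examples. Theorem \ref{counter} gives a counterexample.

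The second is \cite[Conjecture 4.2]{HMP}. The atoms of a pair $x,y\in I_\ast$ are the elements of $W$ whose reduced words lead from $x$ to $y$ in the weak order on $I_\ast$. Hamaker, Marberg and Pawlowski conjectured that they are the shortest solutions of a single inequality in the Bruhat order. They proved this for $x=1$, and for $y=w_0$ when $W$ is finite. Theorem \ref{atoms} proves it in general, by a short direct argument with roots.

Section 2 collects preliminaries. Section 3 contains the classification, Section 4 the counterexample, and Section 5 the theorem on atoms. In Section 6 we prove the bar operator conjecture of Rains and Vazirani for all quasiparabolic twisted conjugacy classes, removing the involution hypothesis of \cite{Mar}. We do not settle that conjecture for arbitrary quasiparabolic sets.

\section{Reduced $I_\ast$-expressions and planes}

For $s\in S$ and $x\in I_\ast$, put $s\ltimes x:=sx$ if $sx=xs^\ast$, and $s\ltimes x:=sxs^\ast$ otherwise. Iterated products are evaluated from the right.

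Let $\circ$ be the Demazure product on $W$. It is associative and order preserving in each argument. Moreover $z\leq s_1\circ\cdots\circ s_k$ if and only if $z$ is the product of a subword of $(s_1,\dots,s_k)$. In particular $uv\leq u\circ v$.

\begin{lem}[\cite{RS,Hu1,Hu2}]\label{rank}
The poset $(I_\ast,\leq)$ is graded. Let $\rho$ be its rank function, and let $s\in S$ and $x\in I_\ast$.
\begin{enumerate}
\item If $sx>x$, then $s\circ x\circ s^\ast=s\ltimes x$ and $\rho(s\ltimes x)=\rho(x)+1$.
\item If $sx<x$, then $s\circ x\circ s^\ast=x$ and $\rho(s\ltimes x)=\rho(x)-1$.
\item If $s\cdot x\neq x$, then $\ell(s\cdot x)-\ell(x)=2(\ell(sx)-\ell(x))$.
\end{enumerate}
\end{lem}

As in \cite{HZ}, a sequence $(s_k,\dots,s_1,x)$ is called \emph{reduced} if
$$\rho(s_k\ltimes\cdots\ltimes s_1\ltimes x)=\rho(x)+k.$$

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and root system $\Phi=\Phi^+\sqcup-\Phi^+$. Write $s_\beta$ for the reflection in $\beta\in\Phi$. For $J\subseteq S$ let $V_J$ be the span of $\{\alpha_s\mid s\in J\}$, let $\Phi_J:=\Phi\cap V_J$, and let $w_J$ be the longest element of $W_J$ when this group is finite.

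We let $\ast$ act linearly on $V$ by $\alpha_s^\ast=\alpha_{s^\ast}$. For $x\in I_\ast$ define
$$\theta_x:V\to V,\qquad \theta_x(v):=x(v^\ast).$$
This is an involutive isometry preserving $\Phi$. For $w\in W$ and $\beta\in\Phi$ we have
\begin{equation}\label{theta}
\theta_{w\cdot x}=w\theta_xw^{-1},\qquad xs_\beta^\ast x^{-1}=s_{\theta_x\beta},\qquad s_\beta\cdot x=s_\beta s_{\theta_x\beta}\,x .
\end{equation}
Thus $s_\beta\cdot x=x$ if and only if $\theta_x\beta=\pm\beta$. The roots $\theta_x\beta$ and $x^{-1}\beta$ have the same sign, because $\theta_x\beta=(x^{-1}\beta)^\ast$.

The next lemma is well known; compare \cite{Ri,Sp,HH}.

\begin{lem}\label{pass}
Let $\delta$ be any automorphism of $W$ preserving $S$. Let $x\in W$ and $J:=\{s\in S\mid sx<x\}$. If $sx=x\delta(s)$ for all $s\in J$, then $x=w_J$ and $\delta(J)=J$.
\end{lem}

\begin{proof}
The group $W_J$ is finite, and $x$ is the longest element of $W_Jx=xW_{\delta(J)}$. If $d$ is the shortest element of this set, then $x=w_Jd=dw_{\delta(J)}$ and lengths add in both products. The second product shows that every left descent of $d$ lies in $J$. The first shows that none does. Hence $d=1$.
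\end{proof}

\begin{dfn}
A subset $J\subseteq S$ is \emph{admissible} if $J^\ast=J$, the group $W_J$ is finite, and $\theta_{w_J}=-1$ on $V_J$.
\end{dfn}

By Lemmas \ref{rank}(3) and \ref{pass}, an element of minimal length in a class has the form $w_J$ with $J$ admissible.

By a \emph{plane} we mean a two-dimensional subspace $\Pi\subseteq V$ spanned by roots. Let $D_\Pi$ be the group generated by the $s_\beta$ with $\beta\in\Phi\cap\Pi$, and let $m(\Pi):=|\Phi^+\cap\Pi|$.

\begin{lem}[\cite{Dy1,Dy2}]\label{dyer}
Let $\Pi$ be a plane and $D=D_\Pi$.
\begin{enumerate}
\item $D$ is a dihedral Coxeter group of order $2m(\Pi)$. Its canonical generators are the reflections in the two extreme roots of $\Phi^+\cap\Pi$. Write $\ell_\Pi$ for its length function.
\item Each coset $Dx$ has a unique shortest element $b$, and $b^{-1}(\Phi^+\cap\Pi)\subseteq\Phi^+$. If $d,d'\in D$ and $\ell_\Pi(d)<\ell_\Pi(d')$, then $db<d'b$.
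\end{enumerate}
\end{lem}

If $m(\Pi)<\infty$, then $w\Pi=V_K$ for some $w\in W$ and some $K\subseteq S$ with $|K|=2$. Indeed, a finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup, and for finite Coxeter groups the assertion is standard.

Let $U$ be the interior of the Tits cone in the dual space of $V$; see \cite[Appendix D]{Da}. It is a nonempty open convex set, stable under $W$ and $\ast$. Every $f\in U$ has a finite stabilizer in $W$, and
$$n(f):=|\{\beta\in\Phi^+\mid f(\beta)<0\}|<\infty .$$

\section{Quasiparabolic classes}

In this section we identify the obstruction in rank two, move it into a finite parabolic subgroup, and list the finite cases.

\begin{dfn}
An \emph{odd plane} of $x\in I_\ast$ is a plane $\Pi$ such that $m(\Pi)$ is finite and odd, $\theta_x\Pi=\Pi$, and $\theta_x|_\Pi\neq\pm1$.
\end{dfn}

By \eqref{theta}, either all elements of a class have an odd plane or none does.

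\begin{lem}\label{oddbad}
If the elements of a class $\K$ have odd planes, then {\rm(QP1)} fails for $\K$.
\end{lem}

\begin{proof}
We may choose $x\in\K$ with an odd plane $\Pi=V_K$, where $K=\{s,t\}$ and $st$ has odd order $m\geq3$. The map $\theta_x|_\Pi$ is a reflection preserving the regular $2m$-gon $\Phi_K$, so it equals $\pm s_\beta|_\Pi$ for some $\beta\in\Phi_K$. All reflections of $W_K$ are conjugate, and $w_K$ is one of them. After acting by $W_K$ we are in one of two cases.

\smallskip
{\it Case 1.} $\theta_x|_\Pi=s|_\Pi$. Then $b:=sx$ lies in $I_\ast$ and $\theta_b|_\Pi=1$. So $b$ is shortest in $W_Kb$, and $bg^\ast=gb$ for $g\in W_K$. Hence $w_K\cdot x=tb$ differs from $x=sb$ and has the same length.

\smallskip
{\it Case 2.} $\theta_x|_\Pi=-w_K|_\Pi$. Then $\theta_x$ exchanges $\alpha_s$ and $\alpha_t$. So $x$ is shortest in $W_Kx$, and $w_K\cdot x=x$. The elements $s\cdot x=stx$ and $t\cdot x=tsx$ are distinct and have the same length, and $w_K\cdot(s\cdot x)=t\cdot x$.
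\end{proof}

For $\ast=\mathrm{id}$ these two configurations are Cases 4 and 6 of \cite[Section 2]{HZ}.

\begin{lem}\label{compare}
If $x\in I_\ast$ has no odd plane, then $x$ and $t\cdot x$ are comparable under $\leq$ for every $t\in T$.
\end{lem}

\begin{proof}
Write $t=s_\beta$ and assume $t\cdot x\neq x$. Then $\beta$ and $\theta_x\beta$ span a $\theta_x$-stable plane $\Pi$ on which $\theta_x\neq\pm1$. So $m(\Pi)$ is even or infinite. Hence the canonical generators $p,q$ of $D:=D_\Pi$ are not conjugate in $D$. Let $\pi$ be the automorphism of $D$ exchanging $p$ and $q$. It exchanges the two conjugacy classes of reflections of $D$.

Let $b$ be the shortest element of $Dx$. Since $xD^\ast x^{-1}=D$, this coset is stable under the length preserving map $z\mapsto(z^\ast)^{-1}$. Therefore $b\in I_\ast$. By Lemma \ref{dyer}, $\theta_b$ preserves $\Phi^+\cap\Pi$, so the automorphism $\tau(d):=bd^\ast b^{-1}$ of $D$ is either the identity or $\pi$. Write $x=db$ and $t\cdot x=d'b$. Then
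$$\tau(d)=d^{-1},\qquad d'=t\,d\,\tau(t).$$
By Lemma \ref{dyer}(2), it suffices to prove $\ell_\Pi(d)\neq\ell_\Pi(d')$. Suppose not. As $d\neq d'$, we must have $d'=\pi(d)$ and $0<\ell_\Pi(d)<m(\Pi)$.

If $\tau$ is the identity, then $d^2=1$, so $d$ is a reflection. It is conjugate in $D$ to $d'=\pi(d)$, which is impossible.

If $\tau=\pi$, then $d'=d^{-1}\neq d$, so $d$ is a rotation. Then $d^{-1}=td\,\pi(t)=d^{-1}t\,\pi(t)$. This gives $\pi(t)=t$, which is also impossible.
\end{proof}

\begin{lem}\label{lift}
If $x$ and $t\cdot x$ are comparable under $\leq$ for all $x\in\K$ and $t\in T$, then $\K$ is quasiparabolic.
\end{lem}

\begin{proof}
(QP1) is clear. In the situation of (QP2), put $y:=t\cdot x$, so that $x<y$. All lengths in $\K$ have the same parity, and hence
$$\ell(x)\leq\ell(y)-2\leq\ell(s\cdot y)\leq\ell(s\cdot x)-2\leq\ell(x).$$
So equality holds throughout. In particular $sx>x$, $xs^\ast>x$ and $sys^\ast<sy<y$. The lifting property \cite[Proposition 2.2.7]{BB}, used first on the left and then on the right, gives $x\leq sy$ and $x\leq sys^\ast$. Comparing lengths, $x=s\cdot y$.
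\end{proof}

\begin{dfn}\label{good}
Let $J$ be admissible and $r\in S\setminus J$. In the Coxeter graph of $J\cup\{r,r^\ast\}$, let $L_r$ be the union of the components which contain $r$ or $r^\ast$. We say that $r$ is \emph{evenly attached} to $J$ if one of the following holds:
\begin{enumerate}
\item[a)] $L_r=\{r\}$;
\item[b)] $L_r$ has two elements, and their product has finite even order;
\item[c)] $(L_r,L_r\cap J)$ has type $(B_n,B_{n-1})$ with $n\geq3$;
\item[d)] $(L_r,L_r\cap J)$ has type $(D_n,D_{n-1})$ with $n\geq3$.
\end{enumerate}
Here $D_3=A_3$ and $D_2=A_1\times A_1$.
\end{dfn}

In the next two lemmas $J$ is admissible and $\theta:=\theta_{w_J}$. If $J\subseteq M=M^\ast\subseteq S$, then $\theta$ acts as $-1$ on $V_J$ and as $\ast$ on $V_M/V_J$. Hence
\begin{equation}\label{dim}
\dim\{v\in V_M\mid\theta v=v\}=\text{the number of $\ast$-orbits in }M\setminus J .
\end{equation}

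\begin{lem}\label{finite}
Let $r\in S\setminus J$ and $L:=J\cup\{r,r^\ast\}$, and assume that $W_L$ is finite. Then $r$ is evenly attached to $J$ if and only if $V_L$ contains no odd plane of $w_J$. In that case $w_L\cdot w_J=w_J$.
\end{lem}

\begin{proof}
By \eqref{dim}, the $\theta$-fixed vectors in $V_L$ form a line $\mathbb R\gamma$. It lies in $V_{L_r}$, since the other components of $L$ lie in $J$. The odd planes in $V_L$ are precisely the planes $\Pi\ni\gamma$ with $m(\Pi)$ odd. Such a plane lies in one irreducible component. So we may assume $L=L_r$.

We have $\gamma\perp V_J$ and therefore $\gamma^\ast=\gamma$. Thus $\gamma$ has the same nonzero inner product with $\alpha_r$ and $\alpha_{r^\ast}$. It follows that $\Phi_L\cap\gamma^\perp=\Phi_J$, and that no component of $\Phi_L$ is orthogonal to $\gamma$.

Suppose that $r$ is evenly attached. In cases a) and b), no plane has $m(\Pi)$ odd. In cases c) and d), $\gamma$ is a multiple of a coordinate vector in the usual model of $\Phi_L$. A plane with $m(\Pi)$ odd has type $A_2$. It consists of the vectors which are supported on three given coordinates and for which a given signed sum of these coordinates vanishes. So it does not contain $\gamma$. In all four cases $w_LJw_L=J$, which gives $w_L\cdot w_J=w_J$.

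Conversely, suppose that $V_L$ contains no odd plane.

\smallskip
{\it Case 1.} $\gamma$ is proportional to a root. Then $\Phi_L$ is irreducible. Choose a simple system containing that root. All bonds at the corresponding node have even labels. By the classification of finite Coxeter groups, $\Phi_L$ has type $A_1$, $I_2(2m)$, or $B_n$ with $n\geq3$. In the last case the node is the end node on the bond labelled $4$, so $\Phi_J$ has type $B_{n-1}$. We obtain a), b) or c).

\smallskip
{\it Case 2.} $\gamma$ is not proportional to a root. Then $\gamma^\perp\cap V_L$ contains a vector which is orthogonal to no root of $\Phi_L$. This vector is fixed by the reflection $-\theta|_{V_L}$, which therefore permutes a simple system. Being a reflection, it exchanges two simple roots $\alpha,\alpha'$ and fixes the others. Thus $\gamma\in\mathbb R(\alpha-\alpha')$, and each component contains $\alpha$ or $\alpha'$.

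If no third node is joined to $\alpha$, then $|L|=2$, and the absence of odd planes gives b). Otherwise a third node is joined to both $\alpha$ and $\alpha'$, with equal labels. The graph has no cycles, so $\alpha$ and $\alpha'$ are leaves. The only finite type with such a pair of leaves is $D_n$ with $n\geq3$. Then $\Phi_J$ has type $D_{n-1}$, and we obtain d).
\end{proof}

\begin{lem}\label{descent}
Suppose that every $r\in S\setminus J$ with $W_{L_r}$ finite is evenly attached to $J$. Then $w_J$ has no odd plane.
\end{lem}

\begin{proof}
Let $V^-$ be the $(-1)$-eigenspace of $\theta$. Call $(\Pi,f)$ a \emph{test pair} if $\Pi$ is an odd plane of $w_J$, the form $f\in U$ vanishes on $V^-+\Pi$, and every root on which $f$ vanishes lies in $V^-+\Pi$.

Assume that $w_J$ has an odd plane $\Pi$. The group generated by $D_\Pi$ and $\theta$ is finite. Averaging a point of $U$ over this group, we see that $U$ meets the annihilator $E$ of $V^-+\Pi$. So $U\cap E$ is a nonempty open subset of $E$. As $\Phi$ is countable, a generic $f\in U\cap E$ gives a test pair.

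Now choose a test pair $(\Pi,f)$ with $n(f)$ minimal. Since $f$ vanishes on $V^-\supseteq V_J$, it is fixed by $\theta$ and by $w_J$, and hence by $\ast$.

Suppose that $f(\alpha_r)<0$ for some $r\in S$. Then $r\notin J$. Put $L:=J\cup\{r,r^\ast\}$. The form $f$ is negative on all positive roots in $\Phi_L\setminus\Phi_J$. As $n(f)$ and $\Phi_J$ are finite, $W_L$ is finite. So $r$ is evenly attached, and $w_L$ commutes with $\theta$ by Lemma \ref{finite}. Hence $(w_L\Pi,w_Lf)$ is a test pair. But $w_L$ permutes $\Phi^+\setminus\Phi_L$, and $w_Lf$ is nonnegative on $\Phi^+\cap\Phi_L$. Thus $n(w_Lf)<n(f)$, a contradiction.

Therefore $f(\alpha_s)\geq0$ for all $s\in S$. Let $M:=\{s\in S\mid f(\alpha_s)=0\}$. Then $J\subseteq M=M^\ast$, the group $W_M$ is finite, and the roots on which $f$ vanishes are those of $\Phi_M$. It follows that
$$\Pi\subseteq V_M\subseteq V^-+\Pi .$$
So the $\theta$-fixed vectors in $V_M$ form a line. By \eqref{dim}, $M=J\cup\{r,r^\ast\}$ for some $r\notin J$. This $r$ is evenly attached, while $V_M$ contains the odd plane $\Pi$. This contradicts Lemma \ref{finite}.
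\end{proof}

\begin{thm}\label{main}
Let $\K\subseteq I_\ast$ be a class, and let $J$ be an admissible set with $w_J\in\K$. The following are equivalent:
\begin{enumerate}
\item $\K$ is quasiparabolic;
\item $\K$ satisfies {\rm(QP1)};
\item the elements of $\K$ have no odd planes;
\item $x$ and $t\cdot x$ are comparable under $\leq$ for all $x\in\K$ and $t\in T$;
\item for each $r\in S\setminus J$, either $W_{L_r}$ is infinite or $r$ is evenly attached to $J$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. Lemmas \ref{oddbad}, \ref{compare} and \ref{lift} give (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1). Lemma \ref{finite} gives (3)$\Rightarrow$(5), and Lemma \ref{descent} gives (5)$\Rightarrow$(3).
\end{proof}

\begin{rem}
Condition (5) is read off the Coxeter graph. Here are some examples.

1) The class of $1$ is quasiparabolic if and only if $ss^\ast$ has even or infinite order whenever $s\neq s^\ast$. This is the condition ``no odd flips'' of \cite{Hu3}.

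2) For $\ast=\mathrm{id}$, the class of $s\in S$ is quasiparabolic if and only if no bond at $s$ has an odd label.

3) Taking every other node of $\tilde A_{2n-1}$ gives a class of affine fixed-point-free involutions, as in \cite{Zh}.

4) In type $E_n$, for every $n\geq6$ and $\ast=\mathrm{id}$, the longest element of the subdiagram $D_4$ has a quasiparabolic class.
\end{rem}

\section{The two Bruhat orders}

In this section $\ast=\mathrm{id}$. Let $W'$ be the Weyl group of type $D_4$, realized by signed permutations, with the generators used in \cite{HZ}:
$$s_u=(1,-2)(-1,2),\qquad s_i=(i,i+1)(-i,-i-1)\quad(1\leq i\leq3).$$
Its longest element is $w_0=-1$. For $i\neq j$, let $\eps_{ij}$ change the signs of $i$ and $j$. Then $\ell(\eps_{ij})=2(i+j-2)$, and these six elements form a conjugacy class of $W'$.

Let $W$ be the free product of $W'$ with a group $\langle g\rangle$ of order two, and let $S:=\{s_u,s_1,s_2,s_3,g\}$. Let $\K$ be the conjugacy class in $W$ of $x_0:=s_us_1=\eps_{12}$. Put
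$$w:=s_3s_2s_1s_us_2s_3,\qquad x:=\eps_{34},\qquad y:=wg\,x_0\,gw^{-1}.$$
Then $x,y\in\K$, and $\ell(w)=6$, $\ell(x)=10$, $\ell(y)=16$.

\begin{thm}\label{counter}
The class $\K$ is quasiparabolic. We have $x<y$ but $x\not\preceq y$. Moreover, the poset $(\K,\leq)$ is not graded.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} with $J=\{s_u,s_1\}$. The node $s_3$ is attached as in a), the node $s_2$ is attached as in d) with $n=3$, and $W_{L_g}$ is infinite. So $\K$ is quasiparabolic.

Starting from $s_3$ and applying $s_2\ltimes$, $s_u\ltimes$, $s_1\ltimes$, $s_2\ltimes$ in turn, we obtain the reflections in
$$e_4-e_2,\qquad e_4+e_1,\qquad e_4+e_2,\qquad e_4+e_3 ,$$
of lengths $3,5,7,9$. The last one commutes with $s_3$, and its product with $s_3$ is $x$. Hence $x=w\circ w^{-1}$, and $x<y$ by the subword property.

Suppose that $x\preceq y$. The strong exchange property for quasiparabolic sets \cite[Section 2]{RV} says that if $z=r_1\cdots r_k\cdot x_0$ with $r_i\in S$, and $t\in T$ satisfies $\ell(t\cdot z)<\ell(z)$, then $t\cdot z$ is obtained by deleting one $r_i$. So $x=v\cdot x_0$, where $v$ is the product of a subword of $(s_3,s_2,s_1,s_u,s_2,s_3,g)$. The letter $g$ is not used, since $x\in W'$. Thus $v=s_3^iv's_3^j$ with $v'\in\langle s_u,s_1,s_2\rangle$. The two signs changed by $v\cdot x_0$ then both lie in $\{1,2,3\}$ or both lie in $\{1,2,4\}$. This contradicts $x=\eps_{34}$.

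We now show that $y$ covers $x$ in $(\K,\leq)$. Suppose $z\in\K$ and $x<z<y$. Since $x$ is the longest element of $\K\cap W'$, we have $z\notin W'$. The normal form in a free product and the subword property give $z=ag\,x_0\,ga^{-1}$ with $a<w$. The inequality $x<z$ then means that
$$x\leq z_a:=a\circ x_0\circ a^{-1}.$$
By monotonicity it suffices to refute this when $a$ arises by deleting one letter from $w$.
\begin{itemize}
\item If $a=s_3s_2s_1s_us_2$, the four right-hand letters keep us in the group $\langle s_u,s_1,s_2\rangle$ of type $A_3$. So $\ell(z_a)\leq8$.
\item If $a=s_3s_2s_1s_us_3$, the three right-hand letters produce $s_us_1s_3$. So $\ell(z_a)\leq7$.
\item If $a=s_3s_2s_1s_2s_3=s_1s_2s_3s_2s_1$, the letters of the second word produce $x_0$, $\eps_{13}$, $\eps_{14}$, $s_2\eps_{14}$ and $z_a$ in turn. So $\ell(z_a)\leq9$. The case $a=s_3s_2s_us_2s_3$ is symmetric.
\item If $a=s_3s_1s_us_2s_3$ or $a=s_2s_1s_us_2s_3$, then $z_a=w_0s_2$ or $z_a=w_0s_3$, respectively. (These equalities express the extra type $D$ relation of \cite{HZ}.) Neither element lies above $x=w_0x_0$, because $s_2,s_3\not\leq x_0$.
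\end{itemize}
So $x_0<\eps_{13}<\eps_{23}<\eps_{24}<x<y$ is a saturated chain of length $5$ in $(\K,\leq)$. Conjugating $x_0$ successively by the letters of $wg$ gives a saturated chain of length $7$ with the same endpoints.
\end{proof}

\section{Atoms}

We return to arbitrary $W$ and $\ast$.

\begin{dfn}[\cite{HMP}]
For $x,y\in I_\ast$, the set $\A(x,y)$ of \emph{atoms} consists of the products $s_k\cdots s_1$ such that $(s_k,\dots,s_1,x)$ is reduced and $y=s_k\ltimes\cdots\ltimes s_1\ltimes x$.
\end{dfn}

Lemma \ref{rank} shows that
\begin{equation}\label{bound}
\rho\bigl(w\circ x\circ(w^\ast)^{-1}\bigr)\leq\rho(x)+\ell(w)\qquad(w\in W),
\end{equation}
and that in case of equality $w$ is an atom of the pair $x$, $w\circ x\circ(w^\ast)^{-1}$. Applying \eqref{bound} to $s_k\circ\cdots\circ s_1$, we see that the letters of a reduced sequence form a reduced word in $W$.

The orthogonality in the next lemma is the familiar orthogonality of real and imaginary roots of an involution; compare \cite{Sp}.

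\begin{lem}\label{orth}
Let $w\in\A(x,y)$. There is a set $B\subseteq\Phi^+$ of pairwise orthogonal roots such that $\theta_x\beta=\beta$ and $w\beta<0$ for all $\beta\in B$, and
$$yw^\ast=w\Bigl(\prod_{\beta\in B}s_\beta\Bigr)x .$$
\end{lem}

\begin{proof}
We use induction on $\ell(w)$. For $w=1$ take $B=\emptyset$. Otherwise write $w=sw'$ and $y=s\ltimes y'$, where $w'\in\A(x,y')$, $sw'>w'$ and $sy'>y'$. Let $B'$ be the set for $w'$, and let $c$ be the product of its reflections. Every positive root made negative by $w'$ is made negative by $w$.

If $y=sy's^\ast$, then $yw^\ast=sy'(w')^\ast=wcx$, so we can take $B=B'$.

Otherwise $y=sy'=y's^\ast$ and $\theta_{y'}\alpha_s=\alpha_s$. Put $\beta:=(w')^{-1}\alpha_s$. Then $\beta>0$ and $w\beta<0$. By induction $cx=(w')^{-1}\cdot y'$, so the isometry $c\theta_x=(w')^{-1}\theta_{y'}w'$ fixes $\beta$. It also negates each root of $B'$. Hence $\beta$ is orthogonal to $B'$, and $\theta_x\beta=c\beta=\beta$. Finally,
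$$yw^\ast=y'(w')^\ast=w'cx=ws_\beta cx .$$
So we can take $B=B'\cup\{\beta\}$.
\end{proof}

\begin{thm}\label{atoms}
Let $x,y\in I_\ast$. Every $w\in W$ with $yw^\ast\leq wx$ satisfies $\ell(w)\geq\rho(y)-\rho(x)$, and
$$\A(x,y)=\{w\in W\mid yw^\ast\leq wx,\ \ \ell(w)=\rho(y)-\rho(x)\}.$$
In particular, if $\A(x,y)\neq\emptyset$, then the atoms are exactly the shortest solutions $w$ of $yw^\ast\leq wx$.
\end{thm}

\begin{proof}
Suppose $yw^\ast\leq wx$. Then
$$y\leq(yw^\ast)\circ(w^\ast)^{-1}\leq(wx)\circ(w^\ast)^{-1}\leq w\circ x\circ(w^\ast)^{-1}.$$
By \eqref{bound}, $\rho(y)\leq\rho(x)+\ell(w)$. If equality holds, then the two ends of this chain have the same rank and so coincide. Hence $w\in\A(x,y)$.

Conversely, let $w\in\A(x,y)$, so that $\ell(w)=\rho(y)-\rho(x)$. Let $B=\{\beta_1,\dots,\beta_m\}$ be as in Lemma \ref{orth}, and put $z_i:=ws_{\beta_1}\cdots s_{\beta_i}x$. Since $\theta_x\beta_i=\beta_i$, we have $z_i=z_{i-1}s_{\beta_i^\ast}$ by \eqref{theta}. Moreover $\beta_i^\ast>0$ and, by orthogonality,
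$$z_{i-1}\beta_i^\ast=ws_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i=w\beta_i<0 .$$
Thus $z_i<z_{i-1}$ for all $i$, and $yw^\ast=z_m\leq z_0=wx$.
\end{proof}

\begin{cor}
Conjecture 4.2 of \cite{HMP} holds for every twisted Coxeter system.
\end{cor}

\begin{proof}
The conventions of \cite{HMP} are right-handed. The atoms there are the elements $v=(w^\ast)^{-1}$ with $w\in\A(x,y)$. The conjecture says that, if atoms exist, they are the shortest solutions of $v^\ast y\leq xv$. The order automorphism $z\mapsto(z^\ast)^{-1}$ turns this inequality into $yw^\ast\leq wx$. The finiteness of $S$ was not used in this section.
\end{proof}

\section{An application to Hecke modules}

Let $\delta$ be an automorphism of $W$ preserving $S$, of any order. Let $\K$ be any orbit in $W$ of the action $w\cdot x:=wx\delta(w)^{-1}$; its elements need not be twisted involutions. Assume that $\K$ satisfies (QP1) and (QP2). Then $\K$ has a unique shortest element $x_0$, and for each $x\in\K$ the set
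$$\mathcal R(x):=\{u\in W\mid x=u\cdot x_0,\ \ \ell(x)=\ell(x_0)+2\ell(u)\}$$
is nonempty \cite[Section 2]{RV}.

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v,v^{-1}]$, with standard basis $\{H_w\}$ and relations $(H_s-v)(H_s+v^{-1})=0$. Its bar involution sends $v$ to $v^{-1}$ and $H_w$ to $H_{w^{-1}}^{-1}$. Fix $c\in\{v,-v^{-1}\}$. By \cite[Theorem 7.1]{RV} there is an $\mathcal H$-module $\mathcal M$ with basis $\{M_x\mid x\in\K\}$ and
$$H_sM_x=\begin{cases}M_{s\cdot x}&\text{if }\ell(s\cdot x)>\ell(x),\\ M_{s\cdot x}+(v-v^{-1})M_x&\text{if }\ell(s\cdot x)<\ell(x),\\ cM_x&\text{if }s\cdot x=x.\end{cases}$$

A \emph{bar operator} is an additive map $M\mapsto\overline M$ on $\mathcal M$ which fixes $M_{x_0}$ and satisfies $\overline{HM}=\overline H\,\overline M$. Rains and Vazirani conjectured that one exists for every quasiparabolic set which is bounded below \cite[Conjecture 8.4]{RV}. Marberg \cite{Mar} proved this for classes of twisted involutions, and constructed quasiparabolic orbits $\K$ which are not of that kind. The formula below extends his, which is modelled on \cite{Lu}.

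\begin{thm}
For every such $\K$ and both values of $c$, the module $\mathcal M$ has a bar operator. It is given by
$$\overline{M_{\delta(x)}}=c^{\ell(x_0)}H_x^{-1}M_x\qquad(x\in\K).$$
\end{thm}

\begin{proof}
Since $\delta(x)=x^{-1}\cdot x$, the automorphism $\delta$ permutes $\K$. So it fixes $x_0$ and maps $\mathcal R(x)$ onto $\mathcal R(\delta(x))$.

If $sx_0<x_0$, then $\ell(s\cdot x_0)\leq\ell(x_0)$, and so $s\cdot x_0=x_0$. By Lemma \ref{pass}, $x_0=w_J$ for a set $J$ whose elements all fix $x_0$. Hence $H_{x_0}M_{x_0}=c^{\ell(x_0)}M_{x_0}$.

For $u\in\mathcal R(x)$ we have $H_x=H_uH_{x_0}H_{\delta(u)^{-1}}$ and $H_uM_{x_0}=M_x$. Therefore
$$\overline{H_{\delta(u)}}\,M_{x_0}=H_x^{-1}H_uH_{x_0}M_{x_0}=c^{\ell(x_0)}H_x^{-1}M_x .$$
So for each $y\in\K$ and both values of $c$, the vector $\overline{H_u}M_{x_0}$ does not depend on $u\in\mathcal R(y)$. By \cite[Section 3.1]{Mar}, this independence implies that $\overline{M_y}:=\overline{H_u}M_{x_0}$ defines a bar operator.
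\end{proof}

\begin{rem}
1) By \cite[Section 3]{Mar}, all these modules have canonical bases and give $W$-graphs. Theorem \ref{main} lists the classes of twisted involutions to which this theory applies.

2) We have not classified the quasiparabolic orbits which do not consist of twisted involutions. It also remains to determine for which classes in Theorem \ref{main} the orders $\preceq$ and $\leq$ agree.
\end{rem}

\end{document}
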